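# Exact multiplicity, maximal mass and stability of positive standing waves for the logarithmic Choquard and Gross–Pitaevskii–Poisson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all positive standing waves of the Schrödinger–Newton equation with a focusing power nonlinearity in dimensions two and three, for every coupling constant and every Sobolev-subcritical power. Up to the mass-critical power, a positive solution is determined by its mass and is orbitally stable. Above that power there is a maximal mass, below which there are exactly two positive solutions, one stable and one unstable. For the cubic equation in three dimensions, this proves the picture of dilute axion stars predicted by Chavanis. In the plane we also determine exactly for which powers positive solutions are unique at every positive frequency.

## 1. Introduction

Let $N\in\{2,3\}$. Put $k(r)=\ln r$ if $N=2$ and $k(r)=-1/r$ if $N=3$, and let $\Phi_u=k(|\cdot|)*|u|^2$. We study

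$$i\partial_t\psi=-\Delta\psi+\Phi_\psi\psi-\nu|\psi|^{p-1}\psi,\qquad x\in\mathbb R^N, \tag{1.1}$$

where $\nu\ge0$, $p>1$, and $p<5$ if $N=3$. For $N=2$ this is the logarithmic Choquard equation. For $N=p=3$ it is the attractive Gross–Pitaevskii–Poisson equation.

The energy space is $X=H^1(\mathbb R^3)$, or $X=\{u\in H^1(\mathbb R^2):\int\ln(2+|x|)|u|^2dx<\infty\}$. Write $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$; orthogonality always refers to this pairing. Set

$$M(u)=\|u\|_2^2,\qquad P(u)=\frac{\|u\|_{p+1}^{p+1}}{p+1},\qquad E(u)=\frac12\|\nabla u\|_2^2+\frac14\langle\Phi_uu,u\rangle-\nu P(u).$$

A *positive solution* is a pair $(u,\omega)\in X\times\mathbb R$ with $u>0$ and

$$-\Delta u+\omega u+\Phi_uu=\nu u^p. \tag{1.2}$$

Solutions are counted up to translation. The linearized operator is

$$L\phi=(-\Delta+\omega+\Phi_u-p\nu u^{p-1})\phi+2u\,\big(k*(u\phi)\big).$$

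By a solution of (1.1) we mean the $X$-valued continuous solution, conserving $M$ and $E$, given by the local theory: see [2] for $N=3$ and [20] for $N=2$. For $N=2$ and $p<2$, that theory also requires $\ln(2+|x|)\psi(0)\in L^2$. Let

$$\rho(\psi)=\inf_{\alpha\in\mathbb R,\ y\in\mathbb R^N}\|e^{i\alpha}\psi(\cdot+y)-u\|_X .$$

We call $u$ *stable* if $\sup_{t\geq 0}\rho(\psi(t))\to0$ as $\rho(\psi(0))\to0$, and *unstable* otherwise.

### Previous results

- **The case $\nu=0$.** Existence and uniqueness are due to Lieb [17] for $N=3$, and to Choquard, Stubbe and Vuffray [6] and Cingolani and Weth [8] for $N=2$. Nondegeneracy is due to Lenzmann [16] and to Bonheure, Cingolani and Van Schaftingen [1]. Stability for $N=3$ is due to Cazenave and Lions [3]. The recent papers [10, 24] treat more general Choquard equations with a single homogeneous nonlinearity.
- **$N=2$, $\nu>0$.** Cingolani and Jeanjean [7] constructed energy minimizers for $p\le3$ (below the critical mass if $p=3$). For $p>3$ and small mass they constructed a local minimizer and a mountain-pass solution. Liu, Sun and Zhang [18] treat fixed $\omega>0$ and sufficiently small $\nu$. They obtain uniqueness and nondegeneracy of the ground state, and a stability theorem for $2\le p<3$ (see Remark 8.3).
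- **$N=3$, $\nu>0$.** Vaira [22] proved nondegeneracy of ground states for $p=2$. Luo [19] proved uniqueness and nondegeneracy of ground states for $p\ne2$ when $\omega$ is near $0$ or $\infty$, and records uniqueness for $p=2$ as open. For $p=3$, Chavanis, and Chavanis and Delfini [4], used a Gaussian ansatz and numerics to predict a maximal mass at which a stable and an unstable branch meet.

To my knowledge, all earlier uniqueness results for $\nu>0$ are perturbative.

### New results

Let $Q$ be the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$ (Kwong [15]).

**Theorem 1 (prescribed mass).** *Let $\nu>0$.*

1. *If $p<1+4/N$, there is exactly one positive solution of each mass $M>0$. It is stable.*
2. *If $p=1+4/N$, there is exactly one positive solution of each mass $M<\nu^{-N/2}\|Q\|_2^2$, and it is stable. There is none of any other mass.*
3. *If $p>1+4/N$, there is a number $M_*=C(N,p)\,\nu^{-(4-N)/(2p-4)}>0$ such that there are exactly two positive solutions of mass $M<M_*$, exactly one of mass $M_*$, and none of larger mass. They all lie on one curve, along which the mass has a single critical point, a nondegenerate maximum. For $M<M_*$, the solution with the smaller $L^{p+1}$ norm is stable and the other is unstable. The solution of mass $M_*$ is unstable.*

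**Theorem 2 (prescribed frequency).**

1. *Let $N=2$ and $2\le p\le3$, or $N=3$ and $1<p\le7/3$. For all $\nu>0$ and $\omega>0$, (1.2) has exactly one positive solution. It is stable, $L$ has Morse index one, and $\ker L=\operatorname{span}\{\partial_ju\}$.*
2. *The planar range is sharp. If $N=2$, $p\notin[2,3]$ and $\nu>0$ is small, there is an interval of frequencies $\omega>0$ for which (1.2) has at least three positive solutions.*

We do not determine the number of solutions at fixed frequency when $N=3$ and $p>7/3$.

### Method

We compute the second and third variations of $E$ along radial displacements of mass. The second variation shows that, at every positive solution, $L$ is positive on radial functions orthogonal to $u$ and $u^p$. Hence $P(u)$ is a global coordinate on the set of unit-mass solutions. The third variation shows that all turning points of this curve turn the same way.

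Several ingredients have precedents. Mass displacements are classical in the theory of stellar pulsation. The monotonicity of $-ru'/u$ goes back to Kwong [15]. Counting solutions by the direction of turning is the strategy of Korman, Li and Ouyang [14]. A Perron–Frobenius argument on a derivative is used for the Hartree equation in [13].

## 2. Preliminaries

The functional $E$ is $C^2$ on $X$, and $C^3$ if $p>2$. Put

$$q=\frac{p-1}2,\qquad d=Nq,\qquad \sigma=d-2 .$$

Thus $\sigma>0$ means $p>1+4/N$, which implies $p>2$. Sobolev subcriticality means $d<p+1$.

If $(u,\omega,\nu)$ solves (1.2) and has mass $M$, then

$$\Big(\lambda^2u(\lambda\,\cdot),\ \ \lambda^2\big(\omega+(3-N)M\ln\lambda\big),\ \ \lambda^{4-2p}\nu\Big) \tag{2.1}$$

is a solution of mass $\lambda^{4-N}M$. Up to a time-dependent phase, the same scaling acts on (1.1), so it preserves stability.

In Sections 2–6, fix a positive solution with $\nu\ge0$, and set

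$$V=\omega+\Phi_u,\qquad U=V-\nu u^{p-1},\qquad S=E+\tfrac\omega2M .$$

By standard elliptic estimates, $u$ is smooth and tends to zero. If $N=2$, then $V\to\infty$. If $N=3$, then $V\to\omega$, and $\omega>0$: otherwise $u$ is superharmonic, so $u\ge c/|x|$ at infinity and $u\notin L^2$.

**Symmetry.** After a translation, $u$ is radial and decreasing. For $N=2$ this is the theorem of [8, §6]. It applies to bounded positive classical solutions of $-\Delta u+Vu=f(u)$, $\Delta V=2\pi u^2$, with $V\to\infty$, $f$ locally Lipschitz and $f(0)=0$.

For $N=3$ the usual moving-plane argument applies, as follows. Let $\tilde u$ be the reflection of $u$ in the boundary of a half-space $H$. Put $v=(u-\tilde u)_+1_H$ and $A=\{v>0\}$. On $H$ we have $\Phi_{\tilde u}-\Phi_u\le2|x|^{-1}*(uv)$. Testing the equation for $u-\tilde u$ with $v$ gives

$$\|v\|_{H^1}^2\le C\big(\|\Phi_u\|_{L^4(A)}+\|u\|^2_{L^3(A)}+\|u\|^{p-1}_{L^{p+1}(A)}\big)\|v\|^2_{H^1}.$$

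The bracket is small for distant half-spaces, and also near any half-space on which $u<\tilde u$. By the strong maximum principle, the plane therefore moves until it is a plane of symmetry.

**Linear facts.** The forms of $L$ and $L_-=-\Delta+U$ are compact perturbations of coercive forms on $X$. So strict positivity on a closed subspace implies coercivity there. Since $u>0$, we have $L_-\ge0$ with kernel $\mathbb Ru$.

On spherical harmonics of degree $j\ge1$, the kernel of $-k*$ is

$$\frac{|S^{N-1}|}{2j+N-2}\,\frac{\min(r,r')^j}{\max(r,r')^{j+N-2}},$$

which is positive and decreasing in $j$. In degree one, $u'$ is a null function of one sign. The Perron–Frobenius argument of [16, 1] thus gives

$$L\ge0\ \text{ on the orthogonal complement of the radial functions, with kernel }\operatorname{span}\{\partial_ju\}. \tag{2.2}$$

**Notation.** Let $r=|x|$ and $\tau=\ln r$. A dot denotes $\partial_\tau=r\partial_r$. An integral without a differential is taken in $d\tau$ over $\mathbb R$, and $\int^\tau=\int_{-\infty}^\tau$. Define

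$$\mu=\int_{B_r}u^2dx,\qquad n=\dot\mu=|S^{N-1}|r^Nu^2,\qquad w=\frac n{r^2},$$

$$g=-\frac{u'}u,\qquad\theta=rg,\qquad\ell=\frac N2-\theta,\qquad W=(p-1)\nu u^{p-1},\qquad\Omega=r^2W,$$

$$a=\tfrac12n\dot V,\qquad b=\tfrac12nW\theta,\qquad\mathcal Df=-w^{-1}\partial_\tau(w\dot f).$$

We use the following identities constantly:

$$\dot n=2\ell n,\quad \dot w=2(\ell-1)w,\quad\dot W=-2q\theta W,\quad\dot V=r^{2-N}\mu,\quad\dot U=\dot V+W\theta .$$

Equation (1.2) and its radial derivative read

$$\dot\theta=\theta^2-(N-2)\theta-r^2U, \tag{2.3}$$

$$(\mathcal D+N-1-\Omega)g=r\dot V>0. \tag{2.4}$$

Since $g\geq0$, (2.4) gives $g>0$ for $r>0$. The function $U$ is increasing and is negative somewhere, so $U(0)<0$. Hence $\theta\sim cr^2$ at $0$ with $c>0$.

**Behaviour at infinity.** We have $g'=g^2-(N-1)g/r-U$, with $c\le U\le C\ln r$ for large $r$. This forces $c'\le g\le r$ for large $r$, since otherwise $g$ would become negative or blow up. In particular $u$ decays exponentially.

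Call a smooth radial function on $\mathbb R^N$ *tame* if it and all its derivatives grow at most polynomially. Then $\ln u$ is tame. In the integrations by parts below, boundary terms vanish at $r=\infty$ by exponential decay, and at $r=0$ because they are $O(r)$.

## 3. The shape of a positive solution

Picone's identity states that, for positive $v$,

$$\int w\dot f^2=\int w\frac{\mathcal Dv}vf^2+\int wv^2\big(\partial_\tau(f/v)\big)^2 .$$

With $v=g$, (2.4) gives

$$\int w\Omega f^2\le\int w\big(\dot f^2+(N-1)f^2\big) \tag{3.1}$$

whenever $f$ is locally Lipschitz and $f,\dot f$ are $O(r)$ at $0$ and grow polynomially. Testing with the negative part of $f$ yields a maximum principle:

**(MP)** *If $f$ and $c$ are tame, $f|_{r=0}=0$, $c>N-1$ and $(\mathcal D+c-\Omega)f\ge0$, then $f\ge0$.*

**Lemma 3.1.** *For $r>0$,*

$$\frac\Omega{p+1}<\dot\theta\le2\theta, \tag{3.2}$$

$$\frac wr\Big(\ell+\dot\theta-\frac12\Big)\ge\int_\tau^\infty\frac{n\dot V}r>0. \tag{3.3}$$

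*Proof.* Differentiating (2.3) gives $\partial_\tau(w\dot\theta)=-n(2U+\dot U)$. Set $\Pi=w\big(\dot\theta-\frac\Omega{p+1}\big)$ and $\delta=2-\frac d{q+1}>0$. Then

$$\dot\Pi=nG,\qquad G=-(2V+\dot V)+\delta\nu u^{p-1},\qquad-\dot G=(4-N)\dot V+r^{2-N}n+\delta W\theta>0. \tag{3.4}$$

Since $\Pi$ vanishes at both ends and $G$ is strictly decreasing, $\Pi>0$. This is the first inequality in (3.2).

Equation (2.3) also gives

$$\partial_\tau\Big[\frac wr\Big(\ell+\dot\theta-\frac12\Big)\Big]=-\frac nr\Big(\dot U+\frac{(N-1)(3-N)}{2r^2}\Big).$$

Integrating from $\tau$ to $\infty$ proves (3.3).

Finally, put $\gamma=\theta/r^2$ and $Z=-\dot\gamma=(2\theta-\dot\theta)/r^2$, and let

$$\bar\theta=\frac1\mu\int^\tau\theta n=\frac12\Big(N-\frac n\mu\Big),\qquad\text{so that}\quad0<\bar\theta<\min\Big(\theta,\frac N2\Big).$$

Equation (2.4) becomes $-\ddot\gamma-2\ell\dot\gamma+(2\theta-\Omega)\gamma=\dot V$. Applying $2-\partial_\tau$ gives

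$$(\mathcal D+2N+2\dot\theta-\Omega)Z=2\bar\theta\dot V+2q\Omega g^2>0. \tag{3.5}$$

By (MP), $Z\ge0$. ∎

**Lemma 3.2.** *If $\sigma>0$ and $\nu>0$, then $b/a$ is nonincreasing.*

*Proof.* We have $\partial_\tau\ln(b/a)=-2(q\theta-\bar\theta)-(2-\dot\theta/\theta)$. By (3.2), it suffices to show that $\lambda:=\sup\bar\theta/\theta\le q$. Suppose $\lambda>q$. Since $\lambda\le1$ and $q>2/N$, we then have $N=3$ and $\lambda>2/3$.

Write $Z=\Lambda g^2$, that is, $\dot\theta=2\theta-\Lambda\theta^2$. The function $\Lambda$ is tame, and $g^2-\dot g^2=\Lambda\dot\theta g^2$. Hence (2.4) gives

$$(\mathcal D+2N+2\dot\theta-\Omega)g^2=2\theta\dot V+\big(\Omega+2\dot\theta(1+\Lambda)\big)g^2 .$$

Combining this with (3.5),

$$-\frac{\partial_\tau(wg^4\dot\Lambda)}{wg^2}+2\dot V(\Lambda\theta-\bar\theta)+g^2\big[2\dot\theta\Lambda(1+\Lambda)-(2q-\Lambda)\Omega\big]=0 .$$

Where $\Lambda>\lambda$, the last two terms are positive, because $\bar\theta\le\lambda\theta$ and $\Omega<2(q+1)\dot\theta$. Testing with $wg^2(\Lambda-\lambda)_+$ gives $\Lambda\le\lambda$.

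The ratio $\bar\theta/\theta$ tends to $3/5$ at $r=0$ and to $0$ at infinity, so it attains the value $\lambda$. At that point $\partial_\tau\bar\theta=\lambda\dot\theta$. Since $\partial_\tau\bar\theta=(3-2\bar\theta)(\theta-\bar\theta)$, we get

$$(3-2\bar\theta)(1-\lambda)=\lambda\dot\theta/\theta\ge\lambda(2-\bar\theta).$$

But $1-\lambda<\lambda/2$, so the left side is less than $\lambda(\frac32-\bar\theta)$. This is a contradiction. ∎

## 4. The energy along radial displacements

To a tame function $\eta$ associate $\zeta=-\dot\eta$ and $\phi=uh$, where

$$2h=2\ell\eta-\zeta,\qquad\text{equivalently}\qquad n\eta=2\int^\tau hn. \tag{4.1}$$

Then $\phi\perp u$, and integration by parts gives

$$\int b\eta=\nu\langle u^p,\phi\rangle,\qquad\int b=d\nu P(u). \tag{4.2}$$

Conversely, every tame $h$ with $\int hn=0$ arises from a tame $\eta$. Near $0$, use $\eta(x)=2u(x)^{-2}\int_0^1(u^2h)(tx)t^{N-1}dt$. Near infinity, use $n\eta=-2\int_\tau^\infty hn$. If $h$ has compact support, so does $\eta$.

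For compactly supported $\eta$ and small $t$, let $u_t^2\,dx$ be the image of $u^2dx$ under $x\mapsto e^{-t\eta(x)}x$. Explicitly,

$$u_t(re^{-t\eta})=u(r)\,e^{Nt\eta/2}J^{-1/2},\qquad J=1+t\zeta .$$

Then $\partial_tu_t|_{t=0}=\phi$. The function $\phi_2=\partial_t^2u_t|_{t=0}$ is $u$ times a polynomial in $x$, $\eta$ and derivatives of $\eta$ and $\ln u$. So it makes sense for every tame $\eta$. Conservation of mass gives $\langle u,\phi_2\rangle=-\|\phi\|_2^2$.

Put

$$F=(4-N)a-\sigma b,\qquad K=4\ell+6\dot\theta-\Omega .$$

**Lemma 4.1.** *We have $\|\nabla u\|_2^2=\int(a+b)$. For every tame $\eta$,*

$$\langle L\phi,\phi\rangle=\int F\eta^2+\frac14\int w(\dot\zeta^2+K\zeta^2). \tag{4.3}$$

*If $p>2$, then also*

$$\begin{aligned}S'''(u)[\phi,\phi,\phi]+3\langle L\phi,\phi_2\rangle={}&\int\big[N(4-N)a-\sigma(\sigma+4)b\big]\eta^3+\frac32\int w\eta(\dot\zeta^2+K\zeta^2)\\&-\int w\Big[\frac{3\sigma}4\Omega\eta\zeta^2+3\zeta\dot\zeta^2+\Big(3\ell+6\dot\theta-\frac{q+2}4\Omega\Big)\zeta^3\Big].\end{aligned} \tag{4.4}$$

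*Proof.* By cutting off $\eta$ and using exponential decay, we may assume that $\eta$ has compact support. Since $S'(u)=0$ and $M(u_t)$ is constant, the left sides of (4.3) and (4.4) are the second and third derivatives of $E(u_t)$ at $t=0$.

*Kinetic term.* Let $\kappa=t\zeta/J$, so that $\dot\kappa=t\dot\zeta/J^2$ and $\kappa=t\zeta-J\kappa^2$. Changing variables gives

$$\|\nabla u_t\|_2^2=\int we^{2t\eta}\big(\theta+\ell\kappa+\tfrac12\dot\kappa\big)^2 .$$

The weight $we^{2t\eta}$ has logarithmic derivative $2(\ell-J)$. Integrating the terms $\theta\dot\kappa$ and $\ell\kappa\dot\kappa$ by parts, we obtain

$$\|\nabla u_t\|_2^2=\int we^{2t\eta}\Big[\theta^2+t\zeta(2\theta-\dot\theta)+(\ell+\dot\theta)J\kappa^2+\tfrac12\dot\theta\kappa^2+\tfrac14\dot\kappa^2\Big].$$

Let $f_0=w\theta^2+\frac12\partial_\tau\big(w(2\theta-\dot\theta)\big)$. One more integration by parts gives

$$\frac12\|\nabla u_t\|_2^2=\frac12\int f_0e^{2t\eta}+\frac{t^2}2\int we^{2t\eta}\Big[\frac{\dot\zeta^2}{4J^4}+\frac{(\ell+\dot\theta)\zeta^2}J+\frac{\dot\theta\zeta^2}{2J^2}\Big]. \tag{4.5}$$

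*Newtonian term.* By Newton's theorem it equals $\frac12\int k(re^{-t\eta})\mu n$. Its $t$-derivative is

$$-\int a\eta\,e^{(N-2)t\eta}. \tag{4.6}$$

*Power term.* We have $\nu P(u_t)=\frac1{4q(q+1)}\int w\Omega e^{td\eta}J^{-q}$. Expand $J^{-q}$, and integrate the term $-qt\zeta$ by parts using $\partial_\tau(w\Omega)=(N-(p+1)\theta)w\Omega$. This gives

$$-\nu P(u_t)=-\frac1d\int be^{td\eta}-\int w\Omega e^{td\eta}\Big[\frac{t^2\zeta^2}8-\frac{(q+2)t^3\zeta^3}{24}\Big]+O(t^4). \tag{4.7}$$

The first derivative of $E(u_t)$ at $0$ is $\int(f_0-a-b)\eta$, and it vanishes for all $\eta$. Hence $f_0=a+b$, which also gives $\|\nabla u\|_2^2=\int(a+b)$. Reading off the second and third derivatives from (4.5)–(4.7) gives (4.3) and (4.4). ∎

## 5. The second variation

Let $Y$ be the space of real radial functions in $X$ that are orthogonal to $u$.

**Proposition 5.1.** *The form of $L$ is coercive on $\{\phi\in Y:\phi\perp u^p\}$. If $\sigma\le0$ or $\nu=0$, it is coercive on $Y$.*

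*Proof.* It suffices to show, for $\phi\in Y$ and $\eta$ given by (4.1), that

$$\langle L\phi,\phi\rangle\ge(4-N)\int a\eta^2-\frac{\max(\sigma,0)\,\nu}{d\,P(u)}\langle u^p,\phi\rangle^2. \tag{5.1}$$

By density and Fatou's lemma, we may take $\phi$ smooth with compact support.

*Step 1: a positive supersolution.* Let $\eta_1=\mu/n$ and $\xi=\dot\eta_1=1-2\ell\eta_1$. Then $\dot\xi=2\dot\theta\eta_1-2\ell\xi$, so $n\xi=2\int^\tau\dot\theta\mu>0$. Differentiating once more,

$$(\mathcal D+K)\xi=(2\dot\theta-\Omega)\xi-2(\ddot\theta-2\dot\theta)\eta_1 .$$

In the notation of (3.4), this says

$$w(\mathcal D+K)\xi=2w\dot\theta-2\eta_1\partial_\tau(w\dot\theta)-w\Omega\xi=2(\Pi-\mu G)+\frac q{q+1}W(N\mu-n).$$

By (3.4), $\Pi-\mu G=-\int^\tau\mu\dot G\ge2\delta\int^\tau b\eta_1$. Also $N\mu-n=2\int^\tau\theta n>0$. Therefore

$$\frac w4(\mathcal D+K)\xi\ \ge\ \Xi:=\delta\int^\tau b\eta_1+\frac q{4(q+1)}W(N\mu-n)\ \ge0 .$$

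Direct differentiation gives $\dot\Xi=b(q-\sigma\eta_1)$. Picone's identity with $v=\xi$ yields

$$\frac14\int w(\dot\zeta^2+K\zeta^2)\ge\int\frac\Xi\xi\,\zeta^2\ge0. \tag{5.2}$$

Together with (4.3), this proves (5.1) when $\sigma\le0$ or $\nu=0$.

*Step 2: a Poincaré inequality.* Let $\sigma,\nu>0$. We follow the argument of Chen and Wang [5]. Put $B=\int b$ and $\bar\eta_1=B^{-1}\int b\eta_1$. Since $\Xi(+\infty)\ge0$, we have $q\ge\sigma\bar\eta_1$. Hence

$$\Xi\ge\sigma\int^\tau b(\bar\eta_1-\eta_1).$$

For $\tau_1<\tau_2$, the Cauchy–Schwarz inequality gives

$$(\eta(\tau_2)-\eta(\tau_1))^2\le(\eta_1(\tau_2)-\eta_1(\tau_1))\int_{\tau_1}^{\tau_2}\frac{\zeta^2}\xi .$$

Multiply by $b(\tau_1)b(\tau_2)/B$ and integrate over $\tau_1<\tau_2$. By Fubini's theorem,

$$\int b\eta^2-\frac1B\Big(\int b\eta\Big)^2\le\int\frac{\zeta^2}\xi\Big(\int^\tau b(\bar\eta_1-\eta_1)\Big)\le\frac1\sigma\int\frac\Xi\xi\,\zeta^2 .$$

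Now (4.2), (4.3) and (5.2) give (5.1). ∎

## 6. The third variation at a degenerate solution

**Proposition 6.1.** *Let $\sigma>0$. Suppose that $\phi\in Y$ satisfies $L\phi=-\beta u$ for some $\beta\in\mathbb R$, and that $\langle u^p,\phi\rangle>0$. Then*

$$\mathcal T:=S'''(u)[\phi,\phi,\phi]+3\beta\|\phi\|_2^2<0 .$$

*Proof.* The function $\phi$ is a null vector of the form of $L$ on $Y$. By Proposition 5.1, $\nu>0$ and $L\ge0$ on $Y$.

*Step 1: $h=\phi/u$ is tame.* We have $(-\Delta+U-W)\phi=u\chi$, where $\chi=-\beta-2k*(u\phi)$. The function $\chi$ is bounded because $\phi\perp u$. For large $r$, $U-W>0$ and

$$(-\Delta+U-W)(ru)=\Big(2g-\frac{N-1}r-rW\Big)u\ge cu .$$

By comparison, $|h|\le Cr$ for large $r$. Then $w\dot h=\int_\tau^\infty n(Wh+\chi)$, which bounds the derivatives of $h$ polynomially. Let $\eta$ and $\zeta$ be given by (4.1).

*Step 2: $h$ is nonincreasing and $\eta>0$.* For functions $h_i$ with $\int h_in=0$, put $m_i=\int^\tau h_in$ and

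$$\Gamma(h_1,h_2)=\int Wh_1h_2n+2\int r^{2-N}m_1m_2 .$$

Then $\langle L(uh_1),uh_1\rangle=\int w\dot h_1^2-\Gamma(h_1,h_1)$.

If $h_1,h_2$ are nonincreasing and nonconstant, then $m_i>0$. Chebyshev's inequality gives $\int^\tau h_1h_2n\ge m_1m_2/\mu>0$. As $W$ decreases to zero, it follows that $\Gamma(h_1,h_2)>0$.

Write $h=h_1-h_2$, where the $h_i$ are nonincreasing, $\int h_in=0$ and $\dot h_1\dot h_2=0$. The form of $L$ at $u(h_1+h_2)$ equals $-4\Gamma(h_1,h_2)$, and it is nonnegative. So one of the $h_i$ vanishes, and $h$ is monotone. Since $\int u^{p-1}hn>0$, it is nonincreasing. By (4.1), $\eta>0$ for $r>0$.

*Step 3: $0\le\zeta\le N\eta$.* Polarizing (4.3) gives, for all tame $\tilde\eta$ with $\tilde\zeta=-\partial_\tau\tilde\eta$,

$$\int F\eta\tilde\eta+\frac14\int w\big(\dot\zeta\,\partial_\tau\tilde\zeta+K\zeta\tilde\zeta\big)=0. \tag{6.1}$$

Taking $\tilde\eta=1$ gives $\int F\eta=0$. General $\tilde\eta$ then give

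$$\frac w4(\mathcal D+K)\zeta=-\int^\tau F\eta .$$

By Lemma 3.2, $F/a$ is nondecreasing, so the right side is nonnegative. By (3.3), $K+\Omega>2\ge N-1$. Hence $\zeta\ge0$ by (MP).

By (3.2),

$$\partial_\tau\frac n\theta=\frac n\theta\Big(N-2\theta-\frac{\dot\theta}\theta\Big)\ge-2n,\qquad\text{so}\qquad\frac n\theta\le2\int_\tau^\infty n .$$

At a point where $h<0$, monotonicity of $h$ therefore gives

$$n\eta=-2\int_\tau^\infty hn\ge-2h\int_\tau^\infty n\ge-\frac{hn}\theta .$$

Thus $\theta\eta+h\ge0$ everywhere. By (4.1), $\zeta=N\eta-2(\theta\eta+h)\le N\eta$.

*Step 4: the sign.* Since $\langle u,\phi_2\rangle=-\|\phi\|_2^2$, the left side of (4.4) is $\mathcal T$. Take $\tilde\eta=\eta^2$ in (6.1), and integrate the term $w\zeta^2\dot\zeta$ by parts:

$$\int F\eta^3+\frac12\int w\eta(\dot\zeta^2+K\zeta^2)+\frac13\int w(\ell-1)\zeta^3=0 .$$

Subtracting three times this identity from (4.4) gives

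$$\mathcal T=-\int\big[(3-N)(4-N)a+\sigma(\sigma+1)b\big]\eta^3-\int wI,$$

where

$$I=\frac{3\sigma}4\Omega\eta\zeta^2+3\zeta\dot\zeta^2+\Big(4\ell+6\dot\theta-1-\frac{q+2}4\Omega\Big)\zeta^3 .$$

The first integral is strictly positive, so it remains to show $\int wI\ge0$. By Lemma 3.1,

$$4\ell+6\dot\theta-1>1+2\dot\theta>1+\frac\Omega{q+1}.$$

With Step 3, this gives $I\ge3\zeta\dot\zeta^2+(1-c_*\Omega)\zeta^3$, where

$$c_*=\frac{q+2}4-\frac{3\sigma}{4N}-\frac1{q+1}=1+\frac3{2N}-\Big(\frac{q+1}2+\frac1{q+1}\Big)\le\frac74-\sqrt2<\frac12 .$$

Put $f=\zeta^{3/2}$. By (3.1) and $N\le3$,

$$\int wI\ge\int w\Big(\frac43\dot f^2+f^2-\frac12\Omega f^2\Big)\ge0. \qquad ∎$$

## 7. The global branch

Let $\Sigma\subset X\times\mathbb R\times[0,\infty)$ be the set of triples $(u,\omega,\nu)$ solving (1.2) with $u$ positive, radial and of mass one. Put $s=P(u)$. Since $\theta$ increases from $0$ to $\infty$, there is a unique radius $R$ with $\theta(R)=N/2$. In this section, constants depend only on $N$ and $p$.

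**Lemma 7.1.** *The sets $\Sigma\cap\{s\le s_1\}$ are compact. As $s\to\infty$ in $\Sigma$,*

$$R\to0,\qquad\nu\asymp R^\sigma,\qquad\omega\asymp R^{-2}.$$

*If $\sigma=0$, then moreover $\nu\to\|Q\|_2^{4/N}$.*

*Proof.* By Lemma 3.1, $\theta/r^2$ is nonincreasing and $(\theta-\frac{N-1}2)/r$ is increasing. Put $z=r/R$ and integrate $\dot n/n=N-2\theta$ from $R$. This gives

$$z^Ne^{N(1-z^2)/2}\le\frac{n(r)}{n(R)}\le ze^{1-z}. \tag{7.1}$$

Since $\int n=1$, we get $n(R)\asymp1$. It follows that $s\ge cR^{-d}$ and $T:=\|\nabla u\|_2^2=\int w\theta^2\ge cR^{-2}$. Inequality (3.3) at $r=R$ gives $R^{-3}\ge cR^{1-N}$, so $R\le C$.

Next, (7.1) gives $\dot V=r^{2-N}\mu\le CR^{2-N}$ for all $r$. Hence $\int a$ and $\int|V-V(R)|n$ are $O(R^{-1})$. So is $\Phi_u(R)=\int k(\max(r,R))\,n$. By (2.3) and (3.2), $|V(R)|\le CR^{-2}$.

Lemma 4.1, and (1.2) tested with $u$, now give

$$T=d\nu s+O(R^{-1}),\qquad T+\omega=(p+1)\nu s+O(R^{-1}),\qquad|\omega|\le CR^{-2}. \tag{7.2}$$

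Since $d<p+1$, it follows that $T+\nu s\le CR^{-2}$. The Gagliardo–Nirenberg inequality $s\le CT^{d/2}$ then gives $s\asymp R^{-d}$. Thus $s\to\infty$ if and only if $R\to0$. In that limit (7.2) gives $\nu s\asymp\omega\asymp R^{-2}$.

Along a sequence with $s\le s_1$, the radius $R$ stays between two positive constants, and $T,\omega,\nu$ are bounded. By (7.1), the tails are uniformly exponentially small in $L^2$. So a subsequence converges weakly in $H^1$, and strongly in $L^2(\ln(2+|x|)dx)$ and in the subcritical Lebesgue spaces. The limit is a nonnegative solution of mass one, hence positive. Testing the equations with the solutions shows that $T$ converges. So the convergence is strong in $X$.

Finally let $\sigma=0$ and $s\to\infty$. In the same way, subsequences of $R^{N/2}u(R\,\cdot)$ converge in $L^2$ and weakly in $H^1$. We have $R^2|V(Rx)-V(R)|\le CR\,\big|\ln|x|\big|$. So each limit is a positive radial solution of $-\Delta v+\omega_\infty v=\nu_\infty v^p$ of mass one, with $\omega_\infty>0$ and $\nu_\infty=\lim\nu>0$. By Kwong's theorem its mass is $\nu_\infty^{-N/2}\|Q\|_2^2$. ∎

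**Proposition 7.2.** *The set $\Sigma$ is a single $C^1$ curve $(\hat u(s),\hat\omega(s),\hat\nu(s))$, $s\in[s_0,\infty)$, with $\hat\nu(s_0)=0$. The form of $L$ is coercive on $Y$ exactly when $\hat\nu'(s)>0$. Moreover:*

- *If $\sigma<0$, then $\hat\nu'>0$ and $\hat\nu(\infty)=\infty$.*
- *If $\sigma=0$, then $\hat\nu'>0$ and $\hat\nu(\infty)=\|Q\|_2^{4/N}$.*
- *If $\sigma>0$, the curve is $C^2$, $\hat\nu(\infty)=0$, and $\hat\nu$ has exactly one critical point $s_*$. It satisfies $\hat\nu''(s_*)<0$.*

*Proof.* *Local structure.* On real radial functions, consider the map $(u,\omega,\nu)\mapsto(E'(u)+\omega u,\frac12M(u),P(u))$. At a point of $\Sigma$ its derivative is

$$(\phi,\beta_1,\beta_2)\mapsto\big(L\phi+\beta_1u-\beta_2u^p,\ \langle u,\phi\rangle,\ \langle u^p,\phi\rangle\big).$$

This operator is Fredholm of index zero, and it is injective by Proposition 5.1. So the nearby real solutions of mass one form a $C^1$ curve parametrized by $s$. The curve is $C^2$ if $p>2$.

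These nearby solutions $v$ are positive. Indeed, by continuity the form of $-\Delta+\omega+\Phi_v-\nu|v|^{p-1}$ is coercive on $u^\perp$, and $v$ is in its kernel. So the form is nonnegative with kernel $\mathbb Rv$. It vanishes at $|v|$, so $v$ has one sign.

The tangent $\phi=\partial_s\hat u$ satisfies

$$L\phi=\hat\nu'u^p-\hat\omega'u,\qquad\langle u,\phi\rangle=0,\qquad\langle u^p,\phi\rangle=1. \tag{7.3}$$

Thus $\langle L\phi,\phi\rangle=\hat\nu'$, and $\phi$ is $L$-orthogonal to $Y\cap(u^p)^\perp$. By Proposition 5.1, $L$ is coercive on $Y$ if and only if $\hat\nu'>0$. In particular, $\hat\nu'>0$ when $\sigma\le0$ or $\nu=0$.

*Connectedness.* The set $\Sigma$ has exactly one point with $\nu=0$. Existence is proved in [17, 6, 8]; we recall the uniqueness argument. Scale two solutions so that $u_1(0)=u_2(0)$. If $V_1(0)>V_2(0)$, then $V_1-V_2$, $u_1/u_2$ and $r^{N-1}(u_1'u_2-u_1u_2')$ all increase for $r>0$, which contradicts decay. So $V_1(0)=V_2(0)$, and the solutions coincide.

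Hence $\Sigma$ is a one-dimensional manifold with one boundary point, and $s$ is a local coordinate everywhere. By Lemma 7.1, $s$ attains a minimum on each component, necessarily at a boundary point. So $\Sigma$ is connected and $s$ is injective on it. The image of $s$ is closed and has no maximum, so it is $[s_0,\infty)$. The limits of $\hat\nu$ are given by Lemma 7.1.

*Turning points.* Let $\sigma>0$ and $\hat\nu'(s)=0$. Differentiate the first equation of (7.3) and pair it with $\phi$. Using $L\phi=-\hat\omega'u$ and $\langle u,\partial_s^2\hat u\rangle=-\|\phi\|_2^2$, we get

$$\hat\nu''=S'''(u)[\phi,\phi,\phi]+3\hat\omega'\|\phi\|_2^2. \tag{7.4}$$

This is negative by Proposition 6.1. So every critical point of $\hat\nu$ is a strict local maximum, and there is at most one. There is at least one, because $\hat\nu(s_0)=\hat\nu(\infty)=0$. ∎

## 8. Stability and instability

Let $u=\hat u(s)$. The first proof follows Weinstein [23] and Grillakis, Shatah and Strauss [12]. The second follows [12] and, at the turning point, the ideas of Comech and Pelinovsky [9] and Ohta [21].

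**Proposition 8.1.** *If $\hat\nu'(s)>0$, then $u$ is stable.*

*Proof.* The Hessian of $S$ acts as $L$ on real parts and as $L_-$ on imaginary parts. By Proposition 7.2 and (2.2), it is coercive on $\{u,iu,\partial_ju\}^\perp$. So for large $C$, the conserved functional

$$\mathcal S=S-S(u)+C(M-1)^2$$

has a Hessian at $u$ that is coercive on $\{iu,\partial_ju\}^\perp$.

If $\psi$ is close to $u$ in $X$, the implicit function theorem gives small $\alpha,y$ such that $e^{i\alpha}\psi(\cdot+y)-u$ lies in that subspace. This difference is small in $X$. Since $\mathcal S$ and $\rho$ are invariant under phases and translations,

$$c\rho(\psi)^2\le\mathcal S(\psi)\le C'\rho(\psi)^2\qquad\text{whenever }\rho(\psi)\text{ is small}.$$

The function $\min(\rho,1)$ is continuous on $X$. It is upper semicontinuous as an infimum. Conversely, if $\psi_j\to\psi$ and $\lim\rho(\psi_j)<1=\|u\|_2$, the almost minimizing translations stay bounded, so $\rho(\psi)\le\lim\rho(\psi_j)$. Conservation of $\mathcal S$ and continuity in time now give stability. ∎

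**Proposition 8.2.** *If $\hat\nu'(s)\le0$, then $u$ is unstable.*

*Proof.* Here $\sigma>0$, so $E$ is $C^3$. Let $\phi$ be as in (7.3).

Suppose $\psi$ is radial and $e^{i\alpha}\psi(\cdot+y)$ is close to $u$. Since $\psi$ is even, $u(\cdot-y)$ is close to $u(\cdot+y)$ in $L^2$, so $y$ is small. Therefore a radial $\psi$ of mass one with small $\rho(\psi)$ can be written as $\psi=e^{i\alpha}v$, where

$$v=v(z,f)=\big(1-\|z\phi+f\|_2^2\big)^{1/2}u+z\phi+f,\qquad f\perp u,\ iu,\ u^p,$$

with $z\in\mathbb R$ and $f\in X$ small. Put $\mathcal E(z,f)=E(v)-E(u)$. At the origin, $\mathcal E'=0$, $\mathcal E_{zz}=\hat\nu'$, $\mathcal E_{zf}=0$, and $\mathcal E_{ff}$ is coercive. If $\hat\nu'=0$, then $\mathcal E_{zzz}=\hat\nu''<0$ at the origin, by (7.4).

We claim that, in a fixed small ball around the origin, $|\mathcal E_z|$ is bounded below by a positive constant on each level set $\{\mathcal E=-\varepsilon\}$ with $\varepsilon>0$.

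- If $\hat\nu'<0$, then $\mathcal E$ is concave in $z$. Hence $0\le\mathcal E(0,f)\le-\varepsilon-z\mathcal E_z(z,f)$, which proves the claim.
- If $\hat\nu'=0$, Taylor's formula gives $\mathcal E\ge c\|f\|_X^2+\frac16\hat\nu''z^3-o(|z|^3)$. On the level set, therefore, $z>0$ and $\varepsilon+\|f\|_X^2\le Cz^3$. Hence $\mathcal E_z=\frac12\hat\nu''z^2+o(z^2)\le-c\varepsilon^{2/3}$.

Take initial data $v(z_0,0)$ with $z_0>0$ arbitrarily small. Then $\mathcal E<0$, and the solution is radial. If $u$ were stable, the solution would stay in the ball. It would be bounded in $X$, hence global.

We have $i\partial_tv=E'(v)+\alpha'(t)v$. The condition $\langle\operatorname{Im}v,u\rangle=0$ gives $\alpha'=-\langle E'(v),u\rangle/\langle v,u\rangle$. Therefore

$$\frac d{dt}\langle\operatorname{Im}v,\phi\rangle=-\Big\langle E'(v),\ \phi-\frac{\langle v,\phi\rangle}{\langle v,u\rangle}u\Big\rangle=-\mathcal E_z .$$

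By the claim and conservation of energy, the right side has a fixed sign and stays away from zero. This contradicts $|\langle\operatorname{Im}v,\phi\rangle|\le\|\phi\|_2$. ∎

**Remark 8.3.** For $N=2$ the translation in $\rho$ must act on $\psi$. The definition in [18] uses $\inf_{\alpha,y}\|\psi-e^{i\alpha}u(\cdot-y)\|_X$ instead, and that quantity cannot stay small uniformly in time. For the Galilean boost $e^{i(\omega t+v\cdot x-|v|^2t)}u(x-2vt)$ with any $v\ne0$, the ball $B_1(2vt)$ alone contributes at least $c_v\sqrt{\ln t}$ for large $t$.

## 9. Proofs of the theorems

**Proof of Theorem 1.** By (2.1), the positive solutions with coupling $\nu$ and mass $M$ correspond bijectively to the roots $s$ of

$$\hat\nu(s)=\nu M^{(2p-4)/(4-N)}.$$

Proposition 7.2 counts these roots. When $\sigma=0$, the exponent equals $2/N$. When $\sigma>0$, it is positive, and

$$M_*=\big(\hat\nu(s_*)/\nu\big)^{(4-N)/(2p-4)} .$$

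At fixed mass, a smaller $s$ means a smaller $L^{p+1}$ norm. Propositions 8.1 and 8.2 give the stability statements. ∎

**Proof of Theorem 2.** For fixed $\nu>0$, the frequencies of the positive solutions are

$$\omega=\lambda^2\big(\hat\omega(s)+(3-N)\ln\lambda\big),\qquad\text{where}\quad\nu\lambda^{2p-4}=\hat\nu(s). \tag{9.1}$$

If $p=2$, then $s$ is fixed and $\lambda\in(0,\infty)$ is free. If $p\ne2$, the parameter is $s\in(s_0,\infty)$, and Lemma 7.1 gives $\omega\asymp R^{-(4-N)q/(p-2)}$ as $s\to\infty$. Thus:

- for $p>2$, $\omega\to0$ as $s\to s_0$, and $\omega\to\infty$ as $s\to\infty$;
- for $p<2$, $\omega\to\infty$ as $s\to s_0$, and $\omega\to0^+$ as $s\to\infty$.

In all cases, every $\omega>0$ is attained.

*Part 1.* Here $\sigma\le0$, so $L$ is coercive on $Y$. By the implicit function theorem, the unique solution of mass $M$ depends on $M$ in a $C^1$ way. The function $\phi=\partial_Mu$ satisfies $L\phi=-\omega'(M)u$ and $\langle u,\phi\rangle=\frac12$. So the real radial functions split $L$-orthogonally as $Y\oplus\mathbb R\phi$, with $\langle L\phi,\phi\rangle=-\omega'(M)/2$.

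Suppose $\omega>0$. We exhibit a negative radial direction. Let $v=2u+x\cdot\nabla u$. Differentiating (2.1) gives

$$Lv=(4-2p)\nu u^p-\big(2\omega+(3-N)M\big)u .$$

Both $\langle u,v\rangle$ and $\langle u^p,v\rangle$ are positive, so $\langle Lv,v\rangle<0$ if $p\ge2$. If $N=3$, then for every $p$ we have $\langle Lu,u\rangle=2\langle\Phi_uu,u\rangle-(p-1)\nu\|u\|_{p+1}^{p+1}<0$.

Therefore $\omega'(M)>0$ whenever $\omega(M)>0$, and each positive frequency is attained only once. On radial functions, $L$ has index one and trivial kernel. Together with (2.2) and Theorem 1, this proves Part 1.

*Part 2.* Put $A=\nu^{-1/(p-2)}$ and $m(s)=\hat\nu(s)^{1/(p-2)}$. Then (9.1) reads

$$\omega(s)=A\Big(\omega_1(s)+\tfrac12m(s)\ln A\Big),$$

where $\omega_1$ does not depend on $\nu$.

If $p>3$, fix $s_*<s_1<s_2$, so that $m(s_1)>m(s_2)$. As $\nu\to0$ we have $\ln A\to\infty$, so eventually $\omega(s_1)>\omega(s_2)>0$. By the limits above, every value between these two is attained at least three times.

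If $p<2$, fix any $s_1>s_0$. As $\nu\to0$ we have $\ln A\to-\infty$, so eventually $\omega(s_1)<0$. By the limits above, every small positive value is attained at least once on $(s_0,s_1)$ and at least twice on $(s_1,\infty)$.

Distinct values of $s$ give distinct solutions. ∎
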